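# Blow-up near sign-changing equilibria of the semilinear heat equation, for every exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marino, Pacella and Sciunzi proved that, for certain sign-changing equilibria $u$ of $v_t-\Delta v=|v|^{p-1}v$ with $p$ almost critical, the solution starting at $\theta u$ blows up for all $\theta\ne1$ close to $1$. We remove their energy hypothesis and the restriction to almost critical exponents. We then show that, for every $n\ge2$ and $p>1$, on a generic domain the conclusion holds for every sign-changing equilibrium. Finally, we show that the set of initial values of global solutions is never star-shaped, whatever the dimension, exponent and domain.

## 1. Introduction

Let $p>1$ and $f(s)=|s|^{p-1}s$. A *domain* is a bounded connected open set $\Omega\subset\mathbb R^n$ of class $C^3$. Consider
$$v_t-\Delta v=f(v)\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,\qquad v(0)=v_0\in C_0(\Omega).$$
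Write $\Phi_t(v_0)$ for the solution and $\mathcal G$ for the set of $v_0$ for which it is global. An *equilibrium* is a nonzero classical stationary solution $u$. Put $u_\pm=\max(\pm u,0)$ and $M_\pm=\max u_\pm$. We study the following property of $u$.

**(P)** *The solution with initial value $\theta u$ blows up in finite time for all $\theta\neq1$ sufficiently close to $1$.*

If some equilibrium has (P), then $\mathcal G$ is not star-shaped about $0$.

### Known results

For $n\ge3$, let $p_S=\frac{n+2}{n-2}$ and let $S$ be the Sobolev constant. To our knowledge, the best previous results are the following.

* Cazenave, Dickstein and Weissler proved (P) for radial sign-changing equilibria in a ball, when $n\ge3$ and $p<p_S$ is close to $p_S$ [5], and when $n=3$ and $p$ is close to $1$ [7]. They also proved that $\mathcal G$ is not convex for subcritical $p$ in a ball [6].
* Marino, Pacella and Sciunzi [14] proved (P) in general domains, for $n\ge3$ and $p$ close to $p_S$, for families of sign-changing equilibria such that, as $p\uparrow p_S$,
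$$\text{(a)}\ \int_\Omega|\nabla u_p|^2\to2S^{n/2},\qquad\text{(b)}\ M_+/M_-\to\infty.$$
They also indicate a variant with more nodal regions and bounded energy.
* For $n=2$ and large $p$, (P) was proved for radial equilibria by Dickstein, Pacella and Sciunzi [9]. De Marchis and Ianni [8] extended this to families with $p\int|\nabla u_p|^2\le C$ that satisfy a concentration condition. As they show, their hypotheses imply $(M_+/M_-)^{p-1}\to\infty$.
* Ianni, Musso and Pistoia [13] treated bubble towers for $p=p_S$ in domains with a small hole. They obtain blow-up in finite or infinite time, and in finite time in the radial case.

All these results on (P) concern special equilibria in an asymptotic regime.

### New results

Let $p_{JL}=\infty$ for $n\le10$, and $p_{JL}=1+4/(n-4-2\sqrt{n-1})$ for $n\ge11$. Then $p_{JL}>p_S$ for $n\geq 3$.

**Theorem 1 (arbitrary domains).**

(i) *Let $I$ be a compact subinterval of $(1,p_{JL})$. If $n\le9$, we also allow $I=[p_0,\infty)$ with $p_0>1$. There is $K=K(n,I)$ such that, for every $p\in I$ and every domain, every sign-changing equilibrium with $(M_+/M_-)^{p-1}\ge K$ has (P).*

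(ii) *Let $n\ge3$ and let $\Omega$ be a fixed smooth domain. Suppose that $p_k\uparrow p_S$, and that sign-changing equilibria $u_k$ for $p_k$ satisfy (a) and $\liminf M_+/M_->1$. Then $u_k$ has (P) for large $k$.*

Part (i) contains the blow-up theorems of [14] and [8]. It has no hypothesis on the energy or the nodal regions, and $K$ does not depend on the domain.

The constant $1$ in (ii) is optimal. In a ball, the odd reflection $u$ of a least-energy positive solution on a half-ball satisfies (a) and $M_+=M_-$. By comparison on the half-ball, $\theta u\in\mathcal G$ for $|\theta|\le1$.

Now fix a smooth domain $\Omega_0$. Let $\mathcal E$ be the set of $C^3$ embeddings $h:\overline{\Omega}_0\to\mathbb R^n$, an open subset of $C^3(\overline\Omega_0;\mathbb R^n)$.

**Theorem 2 (generic domains).** *Let $n\ge2$ and $p>1$. For all $h$ in a dense $G_\delta$ subset of $\mathcal E$, every sign-changing equilibrium on $h(\Omega_0)$ has (P).*

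For subcritical $p$, every domain carries infinitely many such equilibria [2]. The odd example above shows that genericity cannot be dropped. The theorem is false for $n=1$, where every equilibrium is odd about each interior zero.

**Theorem 3 (rays).** *Let $n\ge1$, $p>1$, and let $\Omega$ be any domain.*

(i) *Let $I\subset(0,\infty)$ be a compact interval, $\gamma:I\to C_0(\Omega)$ continuous, and $\varepsilon>0$. There are $w\in C_c^\infty(\Omega)$ and $T\in[0,\varepsilon)$ such that $\Phi_T(\theta w)$ exists and $\|\Phi_T(\theta w)-\gamma(\theta)\|_\infty<\varepsilon$ for all $\theta\in I$.*

(ii) *Let $A,B\subset(0,\infty)$ be disjoint compact sets. There is $w\in C_c^\infty(\Omega)$ such that the solution starting at $\theta w$ is global and tends to $0$ for $\theta\in A$, and blows up in finite time for $\theta\in B$.*

*In particular, $\mathcal G$ is never star-shaped about $0$, and a ray can meet it in arbitrarily many components.*

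## 2. The blow-up criterion

For an equilibrium $u$, let $\lambda$ be the first Dirichlet eigenvalue of $L=-\Delta-f'(u)$. Let $\varphi>0$ be its eigenfunction, with $\|\varphi\|_2=1$. Since $Lu=-(p-1)f(u)$, we have $\lambda<0$ and
$$J(u):=\int_\Omega f(u)\varphi=\frac{-\lambda}{p-1}\int_\Omega u\varphi .$$
The following criterion comes from [5]. We give a proof that yields finite-time blow-up for every $p>1$.

**Lemma 2.1.** *A sign-changing equilibrium with $J(u)\ne0$ has (P).*

*Proof.* The quotient $(\Phi_t(\theta u)-u)/(\theta-1)$ solves a linear heat equation with initial value $u$. As $\theta\to1$, its potential tends to $f'(u)$ uniformly on bounded time intervals. So at any fixed time $T>0$ the quotient tends to $e^{-TL}u$ in $C^1(\overline\Omega)$. Also, $e^{\lambda T}e^{-TL}u\to(\int u\varphi)\varphi$ in $C^1(\overline\Omega)$ as $T\to\infty$.

By Hopf's lemma there is $T$ such that, for $\theta\ne1$ close to $1$, the function $g(t)=\Phi_t(\theta u)-u$ has a strict sign in $\Omega$ at time $T$. By comparison it keeps this sign. Replacing $u$ by $-u$ if necessary, assume $g>0$.

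Kato's inequality gives $-\Delta u_+\le u_+^p$. Moreover $(1+s)^p-1-s\ge c_ps^p$ for $s\ge0$, with $c_p>0$. Hence $y=\int gu_+>0$ satisfies, for $t>T$,
$$y'\ge\int_{\{u>0\}}\big[(u+g)^p-u^p-u^{p-1}g\big]u\ge c_p\int g^pu_+\ge cy^p .$$
So the solution is not global. ∎

## 3. Proof of Theorem 1

Put $\mu=-\lambda$. Since $\int\Delta\varphi\le0$, integrating the eigenvalue equation gives $p\int|u|^{p-1}\varphi\ge\mu\int\varphi$. By Jensen's inequality and $f(u)=|u|^p-2u_-^p$,
$$J(u)\ge\Big(\frac\mu p\Big)^{\frac p{p-1}}\int\varphi-2\int u_-^p\varphi. \tag{3.1}$$

**Lemma 3.1.** *If $p\in I$ and $M_+\ge M_-$, then $\mu\ge c\,pM_+^{p-1}$ with $c=c(n,I)>0$.*

*Proof.* We use the test functions of Farina [10]. By scaling, assume $M_+=u(0)=1$. Then $\mu\le p$. Set
$$\beta=\tau\big(p+\sqrt{p(p-1)}\big),\qquad s=1+\frac{2\beta}{p-1},\qquad\kappa=\frac{\beta^2}{p(2\beta-1)}.$$
For $\tau=1$ we have $\kappa=1$ and $s>5$, and $s>n/2$ is equivalent to $p<p_{JL}$. The number $\kappa$ is increasing in $\beta>1$, and $(s,\kappa)\to(1+4\tau,\tau)$ as $p\to\infty$. So we can fix $\tau<1$ such that, for all $p\in I$, we have $\beta>1$, $\kappa\le\kappa_0<1$, and $s$ lies in a compact subset of $(\max(2,n/2),\infty)$.

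Extend $u_+$ by zero, and put $w=u_+^\beta$ and $V=pu_+^{p-1}$. For $\eta\in C^2_c(\mathbb R^n)$, testing the equation with $u_+^{2\beta-1}\eta^2$ gives
$$\int|\nabla(w\eta)|^2=\kappa\int Vw^2\eta^2+\int w^2\Big(|\nabla\eta|^2-\frac{\beta-1}{4\beta-2}\Delta(\eta^2)\Big).$$
By the definition of $\mu$, the left side is at least $\int(V-\mu)w^2\eta^2$. Since $w^2=(V/p)^{s-1}$, we obtain
$$(1-\kappa_0)\int V^s\eta^2\le\int V^{s-1}\big(\mu\eta^2+|\nabla\eta|^2+|\Delta(\eta^2)|\big).$$
Let $R=\mu^{-1/2}$ and $\eta=\chi^s$, where $\chi$ is a standard cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. The right side is at most $C\mu\int(V\chi^2)^{s-1}$. Hölder's inequality then gives
$$\int_{B_R}V^s\le C\mu^{s-n/2}.$$

On the other hand, $\Delta u_+\ge-1$ in $\mathbb R^n$, so $u_++|x|^2/(2n)$ is subharmonic. The mean of $u_+$ on the ball of radius $p^{-1/2}\le R$ is therefore at least $1-\frac1{2p}$. As $s(p-1)\ge1$, Jensen's inequality gives
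$$\int_{B_R}V^s\ge c\,p^{s-n/2}\Big(1-\frac1{2p}\Big)^{s(p-1)}\ge c\,2^{-s}p^{s-n/2}.$$
Comparing the two bounds gives $\mu\ge cp$. ∎

**Proof of (i).** Take $K=\max(1,2/c)$. Then $\mu\ge2pM_-^{p-1}$, so $J(u)>0$ by (3.1). Apply Lemma 2.1. ∎

**Proof of (ii).** It suffices to show that every subsequence has a further subsequence along which $J>0$. By (a), $M_+\to\infty$ (see [14, Section 2]). Rescale so that $M_+=1$. Since $p_k\le p_S$, this does not increase the Dirichlet integral. In this proof we normalize $\max\varphi_k=1$. By Lemma 3.1 we may assume $\mu_k\to\mu_\infty>0$.

Fix $\eta\in(0,1)$ and suppose $|u_k(y_k)|\ge\eta$. A subsequence of $u_k(y_k+\cdot)$ converges locally to a nonzero solution $U$ of the critical equation, on $\mathbb R^n$ or on a half-space with zero boundary values, with $\int|\nabla U|^2\le2S^{n/2}$. If $U$ changed sign, both $U_\pm$ would have Dirichlet integral greater than $S^{n/2}$, because Sobolev extremals vanish nowhere. So $U$ has one sign.

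The critical equation has no positive solution on a half-space with zero boundary values [11]. Its positive solutions on $\mathbb R^n$ are unique up to translation and scaling [4]. Hence $U$ is defined on $\mathbb R^n$, and the bottom of the spectrum of $-\Delta-p_S|U|^{p_S-1}$ is $-\mu_*\|U\|_\infty^{p_S-1}$, where $\mu_*$ depends only on $n$. Taking for $y_k$ the maximum points and using compactly supported test functions, we get $\mu_\infty\ge\mu_*$.

We claim that $\varphi_k\to0$ uniformly on $\{u_k\le-\eta\}$. Otherwise we obtain a negative limit $U$, which has $\|U\|_\infty<1$, and a bounded nonzero solution of
$$-\Delta\varphi-p_S|U|^{p_S-1}\varphi=-\mu_\infty\varphi .$$
Since $U\to0$ at infinity, $\varphi$ decays exponentially and is an eigenfunction. Thus $\mu_\infty\le\mu_*\|U\|_\infty^{p_S-1}<\mu_\infty$, a contradiction.

The sets $\{u_k\le-\eta\}$ have bounded measure, by the energy bound. Also $\int\varphi_k\ge c>0$, by the mean value argument above, since $\Delta\varphi_k\ge-p_k$ after extension by zero. Therefore
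$$\int (u_k)_-^{p_k}\varphi_k\le(\eta^{p_S}+o(1))\int\varphi_k.$$
For small $\eta$, (3.1) gives $J(u_k)>0$ for large $k$. ∎

## 4. Proof of Theorem 2

Call an equilibrium *nondegenerate* if $L$ is invertible. The main step is the following.

**Proposition 4.1.** *Let $n\ge2$, and let $h\mapsto u_h$ be a continuous branch of nondegenerate equilibria over a nonempty open set $\mathcal U\subset\mathcal E$. Then $J(u_h)$ does not vanish identically.*

Continuity refers to $u_h\circ h$ in $Y=W^{2,q}(\Omega_0)\cap W_0^{1,q}(\Omega_0)$, with $q>n$ fixed.

### 4.1. Reduction to Proposition 4.1

We first recall the generic nondegeneracy argument of Saut and Temam [16] and Henry [12]. The map
$$F(h,U)=-[\Delta(U\circ h^{-1})]\circ h-f(U)$$
is $C^1$ from $\mathcal E\times Y$ to $L^q(\Omega_0)$. Consider a zero with $u=U\circ h^{-1}\ne0$. The $U$-derivative is the pull-back of $L$, which is Fredholm of index $0$. The $h$-derivative in the direction $X\circ h$ is the pull-back of $-L(X\cdot\nabla u)$.

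If $\psi\in\ker L$ annihilates all the functions $L(X\cdot\nabla u)$, Green's formula gives $\partial_\nu u\,\partial_\nu\psi=0$ on the boundary. By unique continuation, $\partial_\nu u\ne0$ on an open part of the boundary, and then $\psi=0$. Thus $DF$ is onto.

The nontrivial zeros therefore form a separable $C^1$ manifold, whose projection to $\mathcal E$ is Fredholm of index $0$. By the Sard–Smale theorem, all equilibria are nondegenerate for a dense set of $h$.

Let $\mathcal O_R$ be the set of $h$ for which $J(u)\ne0$ for all equilibria with $\|u\|_\infty\le R$. If $h_k\to h$, any corresponding equilibria with $\|u_k\|_\infty\le R$ have a subsequence whose pull-backs converge in $Y$. The limit is nonzero, because $\|u_k\|_\infty^{p-1}$ is at least the first eigenvalue of $-\Delta$. Since $J$ is continuous, $\mathcal O_R$ is open.

Suppose all equilibria for $h$ are nondegenerate. By the same compactness and the implicit function theorem, near $h$ all equilibria of norm at most $R$ lie on finitely many nondegenerate branches. On each branch, the closed set $\{J=0\}$ has empty interior by Proposition 4.1. So $\mathcal O_R$ is dense. Theorem 2 follows from Lemma 2.1, with the set $\bigcap_{R\in\mathbb N}\mathcal O_R$.

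We now prove Proposition 4.1. **Assume that $J\equiv0$ on the branch.** As in Henry's method of rapidly oscillating solutions [12], we use boundary perturbations at a small scale. Since $f'$ may be only Hölder continuous, we do not differentiate $J$. Instead we perturb the solution near one boundary point, and take its zero set as the new boundary.

Fix $\alpha=\min(\frac12,p-1)$, so that $f\in C^{1,\alpha}_{\rm loc}$.

### 4.2. Choice of a base domain

We use the following remark twice. Suppose a piece $x_n=g(x')$ of a boundary is replaced by $x_n=\tilde g(x')$, with $\tilde g-g$ compactly supported and small in $C^3$. Then the new domain is the image of the old one under a diffeomorphism that is $C^3$-close to the identity. One can take $x\mapsto x+(\tilde g-g)(x')\chi(x_n)e_n$, with a fixed cutoff $\chi$.

Take a smooth $h\in\mathcal U$ and put $D=h(\Omega_0)$. By unique continuation, $\nabla u_h(x_0)\ne0$ for some $x_0\in\partial D$. Changing the sign of the branch if necessary, assume $u_h>0$ in $D$ near $x_0$.

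Let $\kappa\ge0$ be smooth and supported close to $x_0$, with $\kappa(x_0)=1$. By nondegeneracy, for small $s>0$ we can solve $-\Delta u^s=f(u^s)$ in $D$ with $u^s=-s\kappa$ on $\partial D$, with $u^s$ close to $u_h$. By Schauder estimates, $u^s\to u_h$ in $C^3(\overline D)$.

Near $x_0$, the zero set of $u^s$ is a graph that is $C^3$-close to $\partial D$. It coincides with $\partial D$ where $\kappa=0$, and lies inside $D$ where $\kappa>0$. Remove from $D$ the thin region between the two graphs. By the remark and local uniqueness, for small $s$ the restriction of $u^s$ to the remaining domain lies on the branch.

We have obtained a pair $(\Omega,u)$ on the branch, and a ball $B_0$ centred on $\partial\Omega$, such that *$u$ extends to a $C^{3,\alpha}$ solution in $B_0$, with $\nabla u\ne0$ there and $\Omega\cap B_0=\{u>0\}\cap B_0$.* Put $\Gamma=\partial\Omega\cap B_0$.

Since $J(u)=0$, there is $z\in C^{2,\alpha}(\overline\Omega)$ with
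$$(L-\lambda)z=f(u),\qquad z|_{\partial\Omega}=0,\qquad\int_\Omega z\varphi=0 .$$
Extend $\varphi$ and $z$ to $C^{2,\alpha}$ functions in $B_0$. The quotients
$$\rho=\varphi/u,\qquad\zeta=z/u$$
are locally $C^{1,\alpha}$ in $B_0$, and $\rho>0$ on $\Gamma$ by Hopf's lemma.

Each $g\in\{u,\varphi,z\}$ satisfies $g=\Delta g=0$ on $\Gamma$. Hence $g_{\nu\nu}=-(\operatorname{div}\nu)g_\nu$ there, with the same factor for all three functions. It follows that
$$\partial_\nu\rho=\partial_\nu\zeta=0\quad\text{on }\Gamma. \tag{4.1}$$

### 4.3. The perturbation

Take any point of $\Gamma$ as the origin, with coordinates such that $\nabla u(0)=\sigma e_n$, $\sigma>0$. Let $B\Subset B_0$ be a ball about $0$ on which $\partial_nu\ge\sigma/2$.

Fix $k\ge4(n+p+3)/\alpha$, and then $N\in\mathbb N+\frac12$ with $N\ge9k/\alpha$. For small $r>0$ put
$$\varepsilon=r^k,\qquad\delta=r^{2/3},\qquad\omega(x)=1+|x|/r,\qquad U_r=\{|x|<2\delta,\ x_n>-r\}.$$
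Thus $\varepsilon^{\alpha/4}\le r^{n+p+3}$. Constants below do not depend on $r$.

**Lemma 4.2.** *There is a linear operator $T$ on $L^\infty(U_r)$ such that $-\Delta TG=G$ in $U_r$ and*
$$\sup\omega^N(|TG|+r|\nabla TG|)\le Cr^2\sup\omega^{N+2}|G|,$$
$$\int_{U_r}\omega^{N-n}|TG|\le Cr^2\int_{U_r}\omega^{N-n+2}|G|.$$

*Proof.* We subtract a Taylor polynomial from the fundamental solution $E$ of $-\Delta$, as is usual in weighted spaces [15]. Let $j=N-n+\frac32$ and
$$K(x,y)=E(x-y)-\sum_{|\beta|\le j}\frac{(-y)^\beta}{\beta!}\partial^\beta E(x).$$
This kernel is homogeneous of degree $2-n$, also for $n=2$, and $-\Delta_xK=\delta_y$ away from $x=0$.

The quantity $|K|+|x||\nabla_xK|$ is at most $C|x|^{2-n}(|y|/|x|)^{j+1}$ for $|y|\le|x|/2$, and at most $C|x|^{2-n}(|y|/|x|)^{j}$ for $|y|\ge2|x|$. In between it has only an integrable singularity at $x=y$. Hence
$$\int(|K|+|x||\nabla_xK|)|y|^{-N-2}dy\le C|x|^{-N},\qquad\int|K||x|^{N-n}dx\le C|y|^{N-n+2}.$$
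Set $TG(x)=\int_{U_r}K(x+2re_n,y+2re_n)G(y)\,dy$. The estimates follow because $|x+2re_n|$ is comparable to $r\omega(x)$ on $U_r$. ∎

Let $\mathcal A$ be any three-dimensional real vector space of functions $a\in C_c^\infty(\mathbb R^{n-1}\setminus\{0\})$ that are real and even. For $a\in\mathcal A$ put
$$H(y)=(2\pi)^{-\frac{n-1}2}\int e^{i\xi\cdot y'-|\xi|y_n}a(\xi)\,d\xi .$$
This function is real and harmonic. It decreases rapidly, with its derivatives, in $\{y_n\ge-1\}$. All estimates below are uniform for $a$ in the unit sphere of $\mathcal A$.

We have $r^2\omega^2\le C\delta^2\to0$ on $U_r$. So the contraction principle, in the norm $\sup\omega^N|\cdot|$, solves the two equations
$$v=\varepsilon H(\cdot/r)+T\big(f(u+v)-f(u)\big),\qquad v_1=H(\cdot/r)+T\big(f'(u)v_1\big).$$
The function $u+v$ solves $-\Delta(u+v)=f(u+v)$ in $U_r$. The function $v_1$ depends linearly on $a$. Also,
$$|v-\varepsilon H(\cdot/r)|+r\big|\nabla\big(v-\varepsilon H(\cdot/r)\big)\big|\le C\delta^2\varepsilon\,\omega^{-N}. \tag{4.2}$$

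Considering separately $|v|\le|u|/2$ and $|v|>|u|/2$, we see that
$$|f(u+v)-f(u)-f'(u)v|\le Cv^2|u|^{\alpha-1}.$$
Since $\partial_nu\ge\sigma/2$, the integral of $|u|^{\alpha-1}$ over any cube of side $r$ in $B$ is at most $Cr^{n+\alpha-1}$. Apply the second estimate of Lemma 4.2 to $v-\varepsilon v_1$, and absorb the term containing $f'(u)(v-\varepsilon v_1)$. This gives
$$\int_{U_r}\omega^{N-n}|v-\varepsilon v_1|\le C\varepsilon^2r^{n+1}. \tag{4.3}$$

Let $\chi(x)=\chi_0(x/\delta)\chi_1(x_n/r)$ be a cutoff equal to $1$ on $\{|x|\le\delta/2,\ x_n\ge-r/4\}$ and supported in $\{|x|\le\delta,\ x_n\ge-r/2\}$. Define
$$w=\chi v,\qquad\tilde u=u+w,\qquad\Omega'=(\Omega\setminus B)\cup\{x\in B:\tilde u>0\}.$$
Then
$$|w|+r|\nabla w|\le C\varepsilon\omega^{-N}. \tag{4.4}$$

Interior estimates bound $(u+v)(r\,\cdot)$, and hence $v(r\,\cdot)$, in $C^{3,\alpha}$ on balls of radius $1/4$ centred in $r^{-1}\operatorname{supp}\chi$. Interpolating with $|v|\le C\varepsilon$ gives $\|w\|_{C^3}\le Cr^{-3}\varepsilon^{\alpha/4}\to0$. By the remark in 4.2, $\Omega'$ is the image of $\Omega$ under a diffeomorphism tending to the identity in $C^3$. Let $u'$ be the equilibrium of the branch on $\Omega'$.

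On $(\Omega\cup\Omega')\cap\{|x|\le\delta\}$ we have $x_n\ge-C(\delta^2+\varepsilon)>-r/4$. Thus, in $\Omega'$, the error $\Delta\tilde u+f(\tilde u)$ is supported in $\delta/2\le|x|\le\delta$. By (4.2) it is $O(\varepsilon r^{-2}(r/\delta)^N)=O(r^{N/3})$.

The difference $u'-\tilde u$ vanishes on $\partial\Omega'$, and solves a linear equation with this error as its right side. After pull-back to $\Omega$, the coefficients of that equation converge uniformly to those of $L$. Nondegeneracy gives $\|u'-\tilde u\|_\infty=O(r^{N/3})$. By the choice of $N$,
$$|\Delta\tilde u+f(\tilde u)|+|f(u')-f(\tilde u)|+|f'(u')-f'(\tilde u)|\le C\varepsilon^3\quad\text{in }\Omega'. \tag{4.5}$$

### 4.4. Expansion of the identity $J(u')=0$

Put $\hat\varphi=\varphi+\rho w$ and $\hat z=z+\zeta w$. In $B$ these equal $\rho\tilde u$ and $\zeta\tilde u$, so they belong to $H_0^1(\Omega')$. On that space, normed by $\|\nabla\cdot\|_2$, define
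$$Q(g,\eta)=\int_{\Omega'}\big[\nabla g\cdot\nabla\eta-(f'(u')+\lambda)g\eta\big],$$
$$R_1(\eta)=Q(\hat\varphi,\eta),\qquad R_2(\eta)=Q(\hat z,\eta)-\int_{\Omega'}f(u')\eta .$$
Here $\lambda$ is still the eigenvalue on $\Omega$.

**The residuals.** With $W=f(\tilde u)-f(u)$, we claim that
$$\begin{aligned}R_1(\eta)&=\int_{\Omega'}\Big[\nabla\rho\cdot(w\nabla\eta-\eta\nabla w)-\rho\big(\lambda w+(p-1)W\big)\eta\Big]+O(\varepsilon^{3/2})\|\nabla\eta\|_2,\\ R_2(\eta)&=\int_{\Omega'}\Big[\nabla\zeta\cdot(w\nabla\eta-\eta\nabla w)-\zeta\big(\lambda w+(p-1)W\big)\eta-W\eta\Big]+O(\varepsilon^{3/2})\|\nabla\eta\|_2.\end{aligned} \tag{4.6}$$
By (4.5) we may replace $u'$ by $\tilde u$. The functions $(L-\lambda)\varphi$ and $(L-\lambda)z-f(u)$ are bounded on $\Omega'$ and vanish in $\Omega$. The set $\Omega'\setminus\Omega$ has measure $O(\varepsilon)$ and lies within $O(\varepsilon)$ of $\partial\Omega'$. By Hardy's inequality, whose constant is uniform in $r$, these two functions contribute $O(\varepsilon^{3/2})\|\nabla\eta\|_2$.

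For the remaining terms, use $-\Delta w=W+O(\varepsilon^3)$, the identity $f'(\tilde u)\tilde u-f'(u)u=pW$, and
$$\nabla(gw)\cdot\nabla\eta=\nabla g\cdot(w\nabla\eta-\eta\nabla w)+\nabla w\cdot\nabla(g\eta),\qquad g\in\{\rho,\zeta\}.$$
This proves (4.6).

Since $\operatorname{dist}(x,\partial\Omega')\le Cr\omega(x)$, Hardy's inequality also gives
$$\|\eta/(r\omega)\|_2\le C\|\nabla\eta\|_2. \tag{4.7}$$
By (4.4), (4.6) and (4.7), we have $\|R_1\|+\|R_2\|\le C\varepsilon r^{n/2}$.

**The residuals at $\hat\varphi$.** For $g\in\{\rho,\zeta\}$,
$$\nabla(g\tilde u)\cdot\nabla(\rho\tilde u)=\tilde u^2\nabla g\cdot\nabla\rho+\nabla\tilde u\cdot\nabla(g\rho\tilde u).$$
Insert this in $R_i(\hat\varphi)$ and integrate the last term by parts on $B\cap\Omega'$. Then subtract the same formula for $w=0$, in which case both residuals vanish. The terms on $\partial B$ and outside $B$ cancel, up to the errors in (4.5). We obtain
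$$R_i(\hat\varphi)=\int_B\Big[A_i(\tilde u_+^2-u_+^2)-D_i(\tilde u_+^{p+1}-u_+^{p+1})\Big]+O(\varepsilon^3),$$
where
$$A_1=|\nabla\rho|^2-\lambda\rho^2,\qquad D_1=(p-1)\rho^2,$$
$$A_2=\nabla\rho\cdot\nabla\zeta-\lambda\rho\zeta,\qquad D_2=\rho+(p-1)\rho\zeta .$$

The function $s_+^{p+1}$ is locally $C^{2,\alpha}$. The second-order expansion of $\tilde u_+^2$ in $w$ is exact outside $\{|u|\le|w|\}$, a set of measure $O(\varepsilon)$. Hence
$$R_i(\hat\varphi)=\ell_i(w)+\int_{\Omega\cap B}\Big(A_i-\frac{p(p+1)}2D_iu^{p-1}\Big)w^2+O(\varepsilon^{2+\alpha}), \tag{4.8}$$
where
$$\ell_i(w)=\int_{\Omega\cap B}\big(2A_iu-(p+1)D_iu^p\big)w.$$

The two conditions $\ell_1(\chi v_1)=\ell_2(\chi v_1)=0$ are linear in $a$, and $\dim\mathcal A=3$. **For each $r$, we choose a unit vector $a=a_r$ satisfying both.** By (4.3),
$$\ell_i(w)=\ell_i\big(\chi(v-\varepsilon v_1)\big)=O(\varepsilon^2r^{n+1}).$$

**The new eigenfunction.** Let $\lambda'$ be the first eigenvalue of $-\Delta-f'(u')$ on $\Omega'$. Let $\varphi'$ be the $L^2$-projection of $\hat\varphi$ onto its eigenspace, and put $\psi=\varphi'-\hat\varphi$. Then
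$$Q(\psi,\eta)=(\lambda'-\lambda)\int\varphi'\eta-R_1(\eta). \tag{4.9}$$
The function $\psi$ is orthogonal to the first eigenspace. The second eigenvalue converges to that of $L$, which exceeds $\lambda$. Therefore $c\|\nabla\psi\|_2^2\le Q(\psi,\psi)=-R_1(\psi)$, and
$$\|\nabla\psi\|_2\le C\varepsilon r^{n/2}. \tag{4.10}$$

It follows that $\|\varphi'\|_2\to1$ and
$$(\lambda'-\lambda)\|\varphi'\|_2^2=R_1(\hat\varphi)+R_1(\psi)=O(\varepsilon^2).$$
Also $\int_{\Omega'}\hat z\varphi'=\int_\Omega z\varphi+O(\varepsilon)=O(\varepsilon)$. Now we use $J(u')=0$:
$$R_2(\hat\varphi)+R_2(\psi)=R_2(\varphi')=(\lambda'-\lambda)\int\hat z\varphi'=O(\varepsilon^3).$$
With (4.8), this gives the key relation
$$\int_{\Omega\cap B}\Big(A_2-\frac{p(p+1)}2D_2u^{p-1}\Big)w^2+\ell_2\big(\chi(v-\varepsilon v_1)\big)+R_2(\psi)=o(\varepsilon^2r^{n+p}). \tag{4.11}$$

In the next two steps, $r\to0$ along a sequence for which $a_r\to a\ne0$, and $H$ corresponds to the limit $a$. By (4.2) and (4.4), $w(ry)/\varepsilon\to H(y)$ locally in $C^1$ on $\{y_n\ge-1/4\}$, and these functions and their gradients are bounded by $C(1+|y|)^{-N}$.

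### 4.5. The order $\varepsilon^2r^n$: $\zeta=0$ on $\Gamma$

Put $b=\nabla\rho(0)$ and $c=\nabla\zeta(0)$. By (4.1), these vectors lie in $\mathbb R^{n-1}\times\{0\}$.

Let $\Psi_r(y)=\psi(ry)/(\varepsilon r)$, extended by zero. By (4.7) and (4.10), both $\nabla\Psi_r$ and $\Psi_r/(1+|y|)$ are bounded in $L^2$. Pass to a weak limit $\Psi$. It vanishes for $y_n<0$.

Test (4.9) with $\eta_0(x/r)$, where $\eta_0\in C_c^\infty(\mathbb R^n_+)$, and divide by $\varepsilon r^{n-1}$. By (4.6), the limit equation is
$$-\Delta\Psi=2b\cdot\nabla H\quad\text{in }\mathbb R^n_+.$$
It has a unique solution with zero trace and finite Dirichlet integral. The Fourier transform of this solution in $y'$ is
$$\widehat\Psi(\xi,y_n)=\frac{i\,b\cdot\xi}{|\xi|}\,a(\xi)\,y_ne^{-|\xi|y_n}.$$
By (4.6) and Plancherel's theorem,
$$\frac{R_2(\psi)}{\varepsilon^2r^n}\to\int_{\mathbb R^n_+} c\cdot(H\nabla\Psi-\Psi\nabla H)=-2\int_{\mathbb R^n_+}\Psi\,c\cdot\nabla H=-\int\frac{a^2}{2|\xi|}\frac{(b\cdot\xi)(c\cdot\xi)}{|\xi|^2}\,d\xi .$$
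Also $\int_{\mathbb R^n_+}H^2=\int a^2/(2|\xi|)\,d\xi$. Dividing (4.11) by $\varepsilon^2r^n$, we get
$$\int\frac{a(\xi)^2}{2|\xi|}\,m(\xi)\,d\xi=0,\qquad m(\xi)=b\cdot c-\frac{(b\cdot\xi)(c\cdot\xi)}{|\xi|^2}-\lambda\rho(0)\zeta(0). \tag{4.12}$$

The even function $m$ does not depend on $\mathcal A$. Choose a unit vector $e\in\mathbb R^{n-1}$ with $b\in\mathbb Re$. Then $m(\pm e)=-\lambda\rho(0)\zeta(0)$. If $\zeta(0)\ne0$, we can take $\mathcal A$ to consist of functions supported so close to $\pm e$ that $m$ has a strict sign on their supports. This contradicts (4.12).

So $\zeta(0)=0$. The origin was an arbitrary point of $\Gamma$, so $\zeta=0$ on $\Gamma$.

### 4.6. The order $\varepsilon^2r^{n+p-1}$: contradiction

We now have $z=\nabla z=0$ on $\Gamma$. Let $d$ be the distance to $\Gamma$. We claim that $|z|\le Cd^{p+2}$ in $\Omega$ near $0$.

The zero extension $z_0$ of $z|_\Omega$ is $C^1$ near $\overline B$, and satisfies $|\Delta z_0|\le C(|z_0|+d^p)$ there. For $0<s\le s_0$, with $s_0$ small, put
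$$\Theta(s)=s^{-p-2}\max_{x\in\Gamma\cap\overline B}\ \sup_{B_s(x)}|z_0|.$$
Suppose $\Theta$ is unbounded. Choose $s_j\to0$ with $\Theta(s_j)=\max_{[s_j,s_0]}\Theta\to\infty$, and corresponding maximizing points $x_j$. The functions
$$y\mapsto \frac{z_0(x_j+s_jy)}{\Theta(s_j)s_j^{p+2}}$$
have sup norm $1$ on $B_1$, and are bounded by $R^{p+2}$ on $B_R$ for $1\le R\le s_0/s_j$. Their Laplacians tend to $0$ locally uniformly. A subsequence converges to a nonzero entire harmonic function that vanishes on a half-space. This is impossible, and the claim follows.

Interior gradient estimates now give $|\nabla z|\le Cd^{p+1}$. Since $u$ is comparable to $d$, we get $|\zeta|+|\nabla\zeta|\le Cd^p$ in $\Omega$ near $0$. On $\Omega'\setminus\Omega$ the same quantity is $O(\varepsilon^\alpha)$, because $\zeta\in C^{1,\alpha}$ vanishes on $\Gamma$ together with its gradient. Consequently, on $(\Omega\cup\Omega')\cap\operatorname{supp}\chi$,
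$$|\zeta|+|\nabla\zeta|+|A_2|\le C(r\omega)^p,\qquad|W|\le C(r\omega)^{p-1}|w|.$$

These bounds control three of the terms in (4.11).

* By (4.4), (4.6) and (4.7), $\|R_2\|\le C\varepsilon r^{n/2+p}$. By (4.10), $R_2(\psi)=O(\varepsilon^2r^{n+p})$.
* By (4.4), $\int_{\Omega\cap B} A_2w^2=O(\varepsilon^2r^{n+p})$.
* The density of $\ell_2$ is $O((r\omega)^p)$. By (4.3), $\ell_2(\chi(v-\varepsilon v_1))=O(\varepsilon^2r^{n+p+1})$.

Divide (4.11) by $\varepsilon^2r^{n+p-1}$. Since $D_2(0)=\rho(0)$ and $u(ry)/r\to\sigma y_n$, the limit is
$$\frac{p(p+1)}2\,\rho(0)\,\sigma^{p-1}\int_{\mathbb R^n_+}y_n^{p-1}H^2\,dy=0 .$$
This is false, since $\rho(0)>0$ and $H\not\equiv0$. Proposition 4.1 and Theorem 2 are proved. ∎

## 5. Proof of Theorem 3

The proof combines a transfer from high to low frequencies, as in norm inflation [3], with a saturation argument in the style of Agrachev and Sarychev [1]. Put $X=C_0(\Omega)$. Let $e^{t\Delta}$ be the Dirichlet heat semigroup, and let $\langle\cdot\rangle$ denote the mean of a $2\pi$-periodic function.

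**Lemma 5.1.** *Let $\gamma\in C(I,X)$, $a\in C(I)$ and $h\in C_c^\infty(\Omega)$. There are $w_k\in C_c^\infty(\Omega)$ such that, for large $k$, $\Phi_{1/k}(\gamma(\theta)+a(\theta)w_k)$ exists for all $\theta\in I$, and*
$$\Phi_{1/k}(\gamma+aw_k)\to\gamma+f(a)f(h)\quad\text{in }C(I,X).$$

*Proof.* Consider $P(s,y)=e^{-s}\cos y+\tau e^{-4s}\cos2y$. The integral $\int_0^\infty\langle f(P(s,\cdot))\rangle\,ds$ vanishes at $\tau=0$. Its $\tau$-derivative there is
$$\frac p{p+3}\big\langle|\cos y|^{p-1}\cos2y\big\rangle .$$
This is positive, because $|\cos y|^{p-1}$ is a strictly increasing function of $\cos2y$. Fix a small $\tau>0$, and multiply $P$ by a constant so that
$$\int_0^\infty\langle f(P(s,\cdot))\rangle\,ds=1. \tag{5.1}$$
Set $w_k=k^{2/p}h(x)P(0,kx_1)$.

For $g\in C_c^\infty(\Omega)$, a fixed integer $j\ne0$, and $0\le t\le1/k$, we have
$$\big\|e^{t\Delta}(ge^{ijkx_1})-e^{-j^2k^2t}ge^{ijkx_1}\big\|_\infty\le C\big(k^{-1}e^{-k^2t/8}+k^{-2}\big). \tag{5.2}$$
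For the heat semigroup of $\mathbb R^n$, this follows by Fourier transform. Indeed, for $|\xi|\le k/2$,
$$\big|e^{-t|\xi+jke_1|^2}-e^{-tj^2k^2}\big|\le Ctk|\xi|e^{-k^2t/4},$$
and $\int_{|\xi|>k/2}|\hat g|\le Ck^{-2}$. The whole-space solution is $O(e^{-ck})$ on $\partial\Omega$ for $t\le1/k$. So the maximum principle gives (5.2) in $\Omega$.

Put $z_k(t)=e^{t\Delta}w_k$. By (5.2), $\|z_k(t)\|_\infty^p\le C(k^2e^{-k^2t/8}+1)$ on $[0,1/k]$. Hence $\int_0^{1/k}\|z_k\|_\infty^p\,dt\le C$, and
$$q_k(t)=\int_0^te^{(t-s)\Delta}f(z_k(s))\,ds$$
is bounded uniformly in $k$ and $t\le1/k$. A change of variable gives
$$q_k(1/k)=\int_0^ke^{(1/k-s/k^2)\Delta}\big[k^{-2}f(z_k(s/k^2))\big]\,ds .$$

For fixed $s$, the bracket equals $f(h)f(P(s,kx_1))+o(1)$ in $X$, by (5.2). Approximate $f(h)$ uniformly by test functions, and $f(P(s,\cdot))$ by trigonometric polynomials. Then (5.2) shows that the integrand tends to $f(h)\langle f(P(s,\cdot))\rangle$ in $X$. Its norm is at most $C(1+s)^{-2}$ on $[0,k]$. By (5.1) and dominated convergence, $q_k(1/k)\to f(h)$.

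Finally, write $\Phi_t(\gamma+aw_k)=az_k(t)+y(t)$. As long as $t\le1/k$ and $\|y\|_\infty\le R$, Duhamel's formula and Hölder's inequality give
$$\|y(t)-e^{t\Delta}\gamma-f(a)q_k(t)\|_\infty\le C_R\int_0^{1/k}\big(1+\|z_k\|_\infty^{p-1}\big)\,ds\le C_Rk^{-1/p},$$
uniformly in $\theta$. Take $R=1+\sup\|\gamma\|_\infty+\sup|f(a)|\,\sup\|q_k\|_\infty$. For large $k$, the norm of $y$ cannot reach $R$ on $[0,1/k]$. So the solution exists up to time $1/k$, and the convergence follows. ∎

**Proof of (i).** Let $\mathcal R\subset C(I,X)$ be the set of curves for which the conclusion holds for every $\varepsilon$. It is closed, and it contains $\theta\mapsto\theta g$ for every $g\in X$.

If $\gamma_k\in\mathcal R$ and $\Phi_{1/k}(\gamma_k)\to\gamma$ in $C(I,X)$, then $\gamma\in\mathcal R$. This follows from the semigroup property, because $\Phi_{1/k}$ is defined and continuous on a neighbourhood of the compact set $\gamma_k(I)$.

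Call a linear subspace $E\subset C(I)$ *good* if all finite sums $\sum a_ig_i$, with $a_i\in E$ and $g_i\in X$, belong to $\mathcal R$. The span of the function $\theta$ is good.

Suppose $E$ is good and $a\in E$. If $\gamma$ is such a finite sum, then so is $\gamma+aw_k$. By Lemma 5.1, $\gamma+f(a)f(h)\in\mathcal R$ for every $h\in C_c^\infty(\Omega)$. The functions $f(h)$ are dense in $X$, so $E+\mathbb Rf(a)$ is good.

Put $E_0=\mathbb R\theta$ and $E_{j+1}=\operatorname{span}(E_j\cup f(E_j))$. Each $E_j$ is good, since a finite sum involves only finitely many new functions. The closure $E$ of $\bigcup E_j$ is therefore good, and $f(E)\subset E$. For $a\in E$,
$$p\,\theta^{p-1}a=\lim_{s\to0}\frac{f(\theta+sa)-f(\theta)}s\in E .$$
So $E$ contains $\theta$ times every polynomial in $\theta^{p-1}$. By Weierstrass's theorem, $E=C(I)$. The finite sums $\sum a_ig_i$ are dense in $C(I,X)$, so $\mathcal R=C(I,X)$. ∎

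**Proof of (ii).** The zero solution is asymptotically stable in $X$. Fix $\varepsilon\in(0,1)$ such that data of norm at most $\varepsilon$ give global solutions that are bounded by $1$ and tend to $0$. Let $\phi>0$ be the first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\Lambda$ and $\int\phi=1$.

Suppose $\|v_0-R\phi\|_\infty<\varepsilon$, with $R>0$. Then $v_0\ge-\varepsilon$. Comparison with the solution starting at $-(v_0)_-$ gives $v\ge-1$ as long as $v$ exists. Hence $f(v)\ge|v|^p-2$. As in Kaplan's classical argument, $y=\int v\phi$ satisfies
$$y'\ge|y|^p-\Lambda y-2,\qquad y(0)\ge R\int\phi^2-1 .$$
Fix $R$ so large that this forces blow-up in finite time.

Choose $I\supset A\cup B$ and $a\in C(I)$ with $a=0$ on $A$ and $a=1$ on $B$. Applying (i) to $\gamma(\theta)=a(\theta)R\phi$ gives the required $w$. ∎
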